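# The range of transient wave forms in weakly excitable tissue and their optimal control

Claude

*Autonomous unpublished manuscript*

## Abstract

In migraine and stroke, a local depolarization can invade the surrounding tissue and then collapse. Dahlem, Schneider and Schöll studied the invaded distance, the tissue at risk (TAR), by simulating the FitzHugh–Nagumo (FHN) system. We determine this distance rigorously in the weakly excitable limit, for all times and for the worst stimulus of given amplitude and width. The limit depends on the time scale ratio $\epsilon$ and the excitability parameter $\Delta$ only through $\kappa=\epsilon/\Delta^2$. It is finite exactly when $\kappa>1/8$, and it diverges at this value like $\pi^3/(6\sqrt2\sqrt{8\kappa-1})$. We prove that the region without spread exists and show that its border depends on the stimulus amplitude. In the same limit, the least toxic two-drug therapy is unique, and we give a necessary and sufficient condition for it to use both drugs.

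*Keywords:* excitability, propagation failure, tissue at risk, control

## 1. Introduction

Spreading depolarizations accompany migraine aura and the growth of cerebral infarcts. Even a wave that dies out can cause symptoms or damage along its way. A theory of therapy should therefore predict how far such a transient wave form (TWF) travels. Since the triggering event is rarely known, the prediction should also hold for stimuli of arbitrary shape.

Dahlem et al. (2008a) posed this problem for the FHN system. They computed TAR isolines for one stimulus and reported a boundary $\partial S$ at which spread ceases. They then proposed to reach $\partial S$ at minimal cost, measured by a metric derived from drug toxicity. They obtained no formula for TAR, and they illustrated the benefit of combined therapy by one example. Later studies of TAR and of transient patterns in cortex have also been numerical (Dahlem et al., 2008b; Dahlem and Isele, 2013).

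Analytical work on propagation failure has mostly concerned steadily travelling waves. It includes the fast and slow pulses (Krupa et al., 1997), their saddle-node bifurcation (Gottwald and Kramer, 2004), front bifurcations (Hagberg and Meron, 1994), and the asymptotics of weakly excitable media (Hakim and Karma, 1999). Chen et al. (2021) described the global dynamics of a free boundary limit. There the front has zero width and does not feel the inhibitor it is producing, which is the effect that stops it here. Biktashev (2002) studied the failure of fronts in an ionic model, and Chirilus-Bruckner et al. (2025) derived a delay equation for a front in a heterogeneous two-component system. Closest in aim, Courdurier and Paduro (2026) use coupled upper and lower solutions to prove blocking by heterogeneities. For homogeneous media they obtain conditional bounds on the expansion of threshold regions. To our knowledge, no sharp law for the range of a TWF has been proved.

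We prove such a law and use it to solve the control problem. The main obstacle is that FHN solutions are not ordered by their stimuli: a weaker stimulus produces less inhibitor and might travel farther. We overcome this with an upper solution that is continually pulled towards the true one. The pulling term is borrowed from nudging in data assimilation (Azouani et al., 2014).

## 2. The weakly excitable corner of parameter space

We consider the FHN system on the real line, without inhibitor diffusion:

$$
u_t=u_{xx}+F(u)-v,\qquad v_t=\epsilon(u+\beta-\gamma v),\qquad F(u)=u-\tfrac13u^3 . \tag{1}
$$

The parameter $\gamma\ge0$ is fixed. In place of $\beta$ we use the coordinate $\Delta=-v_s>0$, where $(u_s,v_s)$ is the rest state with $u_s$ near $-\sqrt3$. Thus

$$
F(u_s)=-\Delta,\qquad u_s=-\sqrt3+\tfrac12\Delta+O(\Delta^2),\qquad \beta=-u_s-\gamma\Delta .
$$

For $\gamma=0$ this is the coordinate $\Delta=\beta-\beta^3/3$ of Dahlem et al. (2008a). The weakly excitable limit is $\Delta\to0$.

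A *stimulus* is any measurable function $p$ with $0\le p\le A$ that vanishes for $|x|>L$. It gives the initial state $u=u_s+p$, $v=v_s$. We take $\sqrt3<A\le2\sqrt3$, which covers the amplitudes from threshold up to full excitation. The value used by Dahlem et al. (2008a) is $A=2$. We call tissue excited where $u\ge0$ and define

$$
\mathrm{TAR}(p)=\sup\{(|x|-L)_+ : u(x,t)\ge0\text{ for some }t>0\},\qquad \mathrm{TAR}_{\max}=\sup_p\mathrm{TAR}(p),
$$

with $\sup\emptyset=0$. Dahlem et al. marked the end of a TWF by a nullcline criterion. We use a fixed level and count all times, including any later re-excitation.

At $v=0$ the activator equation has a standing front $\phi$. We set

$$
\phi(x)=-\sqrt3\tanh\frac{x}{\sqrt2},\qquad \rho=-\frac{\phi'}{2\sqrt3},\qquad a=\frac{2\sqrt3}{\int\phi'^2\,dx}=\sqrt{\frac32}.
$$

Here $\rho$ is a probability density with $|\rho'|\le\sqrt2\rho$. The action of the front on itself is described by

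$$
b(y)=\frac{\sqrt2\,y}{e^{\sqrt2y}-1},\qquad k(y)=-b'(y).
$$

Indeed, with $\zeta=e^{\sqrt2x}$ and $Z=e^{\sqrt2y}$,

$$
\int\rho(x)\big(\phi(x+y)+\sqrt3\big)dx=\int_0^\infty\frac{2\sqrt3\,d\zeta}{(1+\zeta)^2(1+Z\zeta)}=2\sqrt3\,\frac{Z\ln Z-Z+1}{(Z-1)^2}=2a\,k(y). \tag{2}
$$

Hence $k$ is positive, decreasing and Lipschitz on $\mathbb R$. Moreover,

$$
k(0)=\frac1{\sqrt2},\qquad \int_0^\infty k=1,\qquad m:=\int_0^\infty b=\frac{\pi^2}{6\sqrt2},\qquad b\le\sqrt2\,k\ \text{ on }[0,\infty). \tag{3}
$$

The last inequality is equivalent to $\tanh x\le x$ for $x\ge0$.

The amplitude $A$ enters through one constant. Let $U_A$ solve $U_t=U_{xx}+F(U)$ with $U(x,0)=-\sqrt3+A\mathbf 1_{x\le0}$. Fife and McLeod (1977) proved that data in $[-\sqrt3,\sqrt3]$ with a positive limit at $-\infty$ and a negative limit at $+\infty$ converge uniformly and exponentially to a translate of $\phi$. So there are $s(A)$ and $\mu>0$ with

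$$
\|U_A(\cdot,t)-\phi(\cdot-s(A))\|\le Ce^{-\mu t}. \tag{4}
$$

Throughout, $\|\cdot\|$ is the supremum norm.

The function $U_A$ decreases in $x$, and $U_{2\sqrt3}$ is odd. Therefore $s(2\sqrt3)=0$, and comparison gives

$$
U_A(x,t)\le U_{2\sqrt3}(x,t)\le\phi(x)\qquad(x\ge0,\ t>0). \tag{5}
$$

For $A<2\sqrt3$ we have the strict inequalities

$$
s(A)<0,\qquad \sup_{t>0}U_A(0,t)<0. \tag{6}
$$

To see this, note that (5) gives $s(A)\le0$. If $s(A)=0$, the positive difference $d=U_{2\sqrt3}-U_A$ tends to zero and solves $d_t=\mathcal Ld+O(e^{-\mu t})d$, where $\mathcal L=\partial_x^2+F'(\phi)$. Since $\mathcal L\rho=0$, the integral $\int\rho\,d\,dx$ stays bounded away from zero, a contradiction. Finally, $U_A(0,t)$ is negative for each $t>0$, and so are its limits $A/2-\sqrt3$ at $t=0$ and $\phi(-s(A))$ at $t=\infty$.

## 3. Tissue at risk

We shall see that a front which has travelled a distance $x$ moves with speed $a\Delta\,c(x)$ to leading order, where

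$$
c(x)=1-2\kappa\int_0^x\frac{k(x-y)}{c(y)}\,dy . \tag{7}
$$

Let $[0,\ell(\kappa))$ be the maximal interval on which this Volterra equation has a positive continuous solution. The main result is that $\ell(\kappa)$ determines the tissue at risk.

**Theorem 1.** *Fix $\gamma\ge0$ and $A\in(\sqrt3,2\sqrt3]$. Let $\Delta\to0$ with $\epsilon/\Delta^2\to\kappa\in(0,\infty)$ and $\ln(1/\Delta)\le L=o(\Delta^{-1/2})$.*

*(a) The worst-case tissue at risk satisfies*

$$
\mathrm{TAR}_{\max}\longrightarrow\max\{0,\ s(A)+\ell(\kappa)\}. \tag{8}
$$

*The rectangular stimulus $p=A\mathbf 1_{[-L,L]}$ has the same limit.*

*(b) Let $\kappa>1/8$ and let $\Delta$ be small. Then, for every stimulus, no tissue is excited after time $CL/\Delta$, and $u\to u_s$ uniformly as $t\to\infty$.*

*(c) If $s(A)+\ell(\kappa)<0$, then $\mathrm{TAR}_{\max}=0$ for all small $\Delta$.*

The condition $L\ge\ln(1/\Delta)$ is needed only to attain the limit. The upper bound in (8) also holds for narrower stimuli.

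**Proposition 2.** *For $\kappa\le1/8$ we have $\ell(\kappa)=\infty$. On $(1/8,\infty)$ the function $\ell$ is continuous and strictly decreasing, and*

$$
\frac1{2\sqrt2\,\kappa}\le\ell(\kappa)\le\frac{\sqrt2}{\sqrt{8\kappa}-1}. \tag{9}
$$

*The lower bound is asymptotically exact as $\kappa\to\infty$, and*

$$
\ell(\kappa)\sim\frac{\pi^3}{6\sqrt2\,\sqrt{8\kappa-1}}\qquad(\kappa\downarrow1/8). \tag{10}
$$

The TAR isolines are thus asymptotic to parabolas $\epsilon=\kappa\Delta^2$, whatever the value of $\gamma$. For $A<2\sqrt3$, the boundary $\partial S$ is the parabola with $\ell(\kappa)=-s(A)$. For $A=2\sqrt3$ the limit (8) is positive for every $\kappa$, so on this scale no boundary $\partial S$ serves all stimuli. The boundary that is independent of $A$ is $\epsilon=\Delta^2/8$, which separates bounded from unbounded TAR.

We prove Proposition 2 now and Theorem 1 in the next two sections.

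*Monotonicity of the speed.* The solution of (7) is $C^1$. Differentiating the convolution in its second factor gives

$$
c'(x)=-2\kappa k(x)+2\kappa\int_0^xk(x-y)\frac{c'(y)}{c(y)^2}\,dy .
$$

Thus $c'$ has no first zero, and $c$ decreases strictly. If $\ell<\infty$, then $c\to0$ at $\ell$, since otherwise the solution could be continued. Differentiating the kernel instead, and using $k'\le0$ and $c(y)\ge c(x)$, gives

$$
-2\kappa k(0)\le c\,c'\le-2\kappa k(x). \tag{11}
$$

*The threshold.* If $\kappa\le1/8$ and $c\ge\frac12$ on $[0,x]$, then (7) gives $c(x)>1-4\kappa\ge\frac12$. Hence $\ell=\infty$.

For $\kappa>1/8$ put $\nu=\sqrt{8\kappa-1}$ and

$$
B(x)=2\kappa\int_0^x\frac{b(x-y)}{c(y)}dy,\qquad P(c)=(c-\tfrac12)^2+\tfrac14\nu^2 .
$$

By (3) and (7),

$$
0\le B\le\sqrt2(1-c)<\sqrt2,\qquad B'=c+\frac{2\kappa}c-1=\frac{P(c)}c\ge\sqrt{8\kappa}-1. \tag{12}
$$

This proves the upper bound in (9). Integrating (11) gives $4\kappa\int_0^\ell k\le1\le4\kappa k(0)\ell$. This yields the lower bound and, since $\ell\to0$, its sharpness as $\kappa\to\infty$.

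*The divergence.* Extend $1/c$ by zero to negative arguments. Then

$$
\frac{2\kappa m}{c(x)}-B(x)=2\kappa\int_0^\infty b(y)\Big[\frac1{c(x)}-\frac1{c(x-y)}\Big]dy .
$$

The bracket is nonnegative, and the right side with $k$ in place of $b$ equals $B'$. Hence

$$
0\le 2\kappa m/c-B\le\sqrt2\,P(c)/c. \tag{13}
$$

Fix a small $\theta>0$ and let $\nu\le\theta$. By (12), the set where $|c-\frac12|\ge\theta$ has length at most $\sqrt2/\theta^2$.

On the remaining interval put $\tilde c=2\kappa m/B$. By (13), $\tilde c=c+O(P(c))$. Since $\sqrt P$ is 1-Lipschitz and of size $O(\theta)$, we get $P(\tilde c)=(1+O(\theta))P(c)$. Therefore

$$
\tilde c\,'=-\frac{\tilde c^{\,2}P(c)}{2\kappa m\,c}=-\frac2m\,(1+O(\theta))\,P(\tilde c).
$$

Across this interval $\tilde c-\frac12$ falls from $\theta+O(\theta^2)$ to $-\theta+O(\theta^2)$. Integration gives $\ell=(1+O(\theta))\,\pi m/\nu+O(\theta^{-2})$. Letting $\nu\to0$ and then $\theta\to0$ proves (10).

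*Dependence on $\kappa$.* On compact subintervals of $[0,\ell)$ the solution depends continuously on $\kappa$, so $\ell$ is lower semicontinuous. By (11), once $c$ is small it reaches zero within a small distance, locally uniformly in $x$ and $\kappa$. So $\ell$ is also upper semicontinuous. For monotonicity, and again in Section 5, we need a comparison statement.

**Lemma 3.** *Let $\alpha<1$, and let $V\ge0$ be measurable with*

$$
V(x)\le\alpha-2\kappa\int_0^x\frac{k(x-y)}{V(y)}dy\qquad(0\le x\le x_1).
$$

*Then $x_1<\ell(\kappa)$.*

*Proof.* Suppose $V<c$ on $[0,x_*)$, where $0\le x_*<\min(x_1,\ell)$. For $x\ge x_*$ we have $V(x)\le\alpha-2\kappa\int_0^{x_*}k(x-y)/c(y)\,dy$. This bound is continuous in $x$ and equals $c(x_*)-(1-\alpha)$ at $x_*$. So $V<c$ persists beyond $x_*$, and hence on all of $[0,\min(x_1,\ell))$. It follows that $V\le c-(1-\alpha)$ there. If $x_1\ge\ell$, this contradicts $V\ge0$ as $c\to0$. ∎

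Let $\kappa'>\kappa$, $\lambda=\kappa/\kappa'$ and $0<\alpha<1$. Since $k(\lambda y)\ge k(y)$ for $y\ge0$, the function $V(x)=\alpha\,c_{\kappa'}(\lambda x)$ satisfies the hypothesis of Lemma 3 with $\alpha^2\kappa$ in place of $\kappa$. Letting $\alpha\uparrow1$ gives $\ell(\kappa')\le\lambda\,\ell(\kappa)$. This completes the proof of Proposition 2. ∎

## 4. Motion of the wave front

We treat the inhibitor as a small force acting on the front. The following estimate uses the standard modulation argument (Sattinger, 1976; Henry, 1981, Section 5.4).

**Lemma 4.** *There are $\eta_0,C>0$ with the following property. Let $U$ be a bounded solution of $U_t=U_{xx}+F(U)+g$ on a time interval starting at $t_0$, with $g$ continuous. Suppose that $0<\eta,\omega\le\eta_0$ and*

$$
\|U(t_0)-\phi(\cdot-y)\|\le\eta,\qquad \|g(t)\|\le\psi(t):=\eta e^{-(t-t_0)/2}+\omega .
$$

*Then there is a $C^1$ function $X$ with $|X(t_0)-y|\le C\eta$ and*

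$$
\|U(t)-\phi(\cdot-X(t))\|\le C\psi,\qquad \Big|\frac{dX}{dt}-a\int\rho(x-X)\,g\,dx\Big|\le C\psi^2 . \tag{14}
$$

*Proof.* The operator $\mathcal L=\partial_x^2-2+3\,\mathrm{sech}^2(x/\sqrt2)$ has spectrum $\{0,-\frac32\}\cup(-\infty,-2]$, and its kernel is spanned by $\phi'$. Let $\Pi$ be the projection that removes the $\phi'$ component. The spectral gap and parabolic smoothing give

$$
\|e^{t\mathcal L}\Pi r\|\le Ce^{-t}\|r\|,\qquad \|e^{t\mathcal L}\Pi\,\partial_xr\|\le C(1+t^{-1/2})e^{-t}\|r\| .
$$

While $U$ is near a translate of $\phi$, the implicit function theorem gives a $C^1$ function $X$ such that $r=U(\cdot+X,t)-\phi$ satisfies $\int r\phi'=0$. Then

$$
r_t=\mathcal Lr+X_t(\phi'+r_x)+n+g(\cdot+X),\qquad \|n\|\le C\|r\|^2 .
$$

Testing with $\phi'$ gives

$$
X_t=-\frac{\int(n+g(\cdot+X))\phi'}{\int\phi'^2-\int r\phi''}=a\int\rho(x-X)g\,dx+O(\|r\|^2+\|r\|\|g\|).
$$

Applying $\Pi$ and Duhamel's formula gives

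$$
\|r(t)\|\le C\eta e^{-(t-t_0)}+C\int_{t_0}^t\big(1+(t-t')^{-1/2}\big)e^{-(t-t')}\big(\|g\|+\|r\|^2\big)dt' .
$$

As long as $\|r\|^2\le\psi$, the right side is at most $C_1\psi(t)$. For small $\eta_0$ we have $C_1^2\psi^2<\psi$, so this condition persists and (14) follows. ∎

*Slow variables.* Put

$$
w=u-u_s,\qquad h=-v/\Delta,\qquad \tau=a\Delta t,\qquad \kappa_\Delta=\epsilon/\Delta^2 .
$$

A dot denotes $d/d\tau$, and we use the same letter for a function of $t$ and of $\tau$. System (1) becomes

$$
u_t=u_{xx}+F(u)+\Delta h,\qquad h=1-\frac{\kappa_\Delta}a\int_0^\tau e^{-\gamma\kappa_\Delta\Delta(\tau-\sigma)/a}\,w\,d\sigma . \tag{15}
$$

Here $\Delta h$ is a product.

Take a horizon $N\ge1$ with $\Delta N^2\to0$. While $|u|\le3$ and $\tau\le N$, we have $|h|\le CN$. The constants $2$ and $-\sqrt3-C\Delta N$ are then upper and lower solutions. Hence, for all $\tau\le N$,

$$
u\le2,\qquad w\ge-C\Delta N,\qquad |h|\le CN,\qquad h=1-\frac{\kappa_\Delta}a\int_0^\tau w\,d\sigma+o(1)\le1+o(1). \tag{16}
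$$

Here and below, all error terms are uniform in the stimulus. We also set

$$
t_0=\tfrac14\ln(1/\Delta),\qquad t_1=t_0+2\ln(1/\Delta),\qquad \tau_1=a\Delta t_1=o(1),\qquad s=s(A).
$$

*The rectangular stimulus.* We now prove the lower bound in (8). Let $p=A\mathbf 1_{[-L,L]}$, so that $u$ is even, and keep $N$ fixed. Since $F'\le1$, comparison gives

$$
|u(x,t)-U_A(x-L,t)|\le C\Delta e^t+Ae^{2t-x-L}.
$$

By (4) and $L\ge\ln(1/\Delta)$, it follows that $|u-\phi(|x|-L-s)|\le\eta=o(1)$ for $t_0-1\le t\le t_0$.

We must show that the two fronts do not interact. Let $M=L-R_1$, with a large constant $R_1$ chosen below. Let $t_*\le N/(a\Delta)$ be maximal such that $u\ge\frac32$ for $|x|\le M$ and $t_0-1\le t\le t_*$. In this region $F(u)=-q\,(u-\sqrt3)$ with $q\ge1$. The maximum principle gives

$$
|u-\sqrt3|\le\eta e^{-(t-t_0+1)}+C\Delta+2e^{-M}\cosh x .
$$

Since $e^{-M}\le e^{R_1}\Delta$, interior gradient estimates yield

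$$
|u-\sqrt3|+|u_x|=O(\eta e^{-(t-t_0)}+\Delta)\qquad(|x|\le1,\ t_0\le t\le t_*). \tag{17}
$$

Choose a smooth cutoff $\chi$ with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$. Put $U=\sqrt3+\chi\,(u-\sqrt3)$. Its forcing $g$ vanishes for $x\le0$, equals $\Delta h$ for $x\ge1$, and obeys the bound (17) in between. Lemma 4 therefore applies on $[t_0,t_*]$, with $\eta=o(1)$ and $\omega=O(\Delta)$.

While $X\ge L/2$, the region $x\le1$ contributes only $o(\psi)$ to the integral in (14). Thus $|X-L-s|\le C_2N^2+o(1)$, with $C_2$ independent of $R_1$, and in particular $X\ge L/2$ persists. Choose $R_1=C_2N^2+|s|+3$. Then $u\ge\phi(-3)-o(1)>\frac32$ on $|x|\le M$, so $t_*=N/(a\Delta)$.

By (2), (14) and (16), the displacement $Y=X-L-s$ satisfies $Y(\tau_1)=o(1)$ and

$$
\dot Y(\tau)=1-2\kappa\int_{\tau_1}^\tau k\big(Y(\tau)-Y(\sigma)\big)d\sigma+o(1)\qquad(\tau_1\le\tau\le N). \tag{18}
$$

Let $Y_0$ solve $\dot Y_0=c(Y_0)$ with $Y_0(0)=0$. The substitution $y=Y_0(\sigma)$ in (7) shows that $Y_0$ solves (18) with $\tau_1=0$ and no error term. It reaches any given $y<\ell(\kappa)$ in finite time, and we choose $N$ larger than this time. Since $k$ is Lipschitz, Gronwall's inequality gives $Y\to Y_0$ up to that time. As $u=\phi(x-X)+o(1)$ for $x\ge1$, we conclude that

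$$
\liminf\mathrm{TAR}(p)\ge\max\{0,s+\ell(\kappa)\}.
$$

For $\kappa\le1/8$ this proves Theorem 1(a).

## 5. Stimuli of arbitrary shape

Let $\kappa>1/8$ and let $p$ be any stimulus. It may create many fronts or none, so $u$ itself need not resemble $\phi$. We bound it by the solution $\bar u$ of

$$
\bar u_t=\bar u_{xx}+F(\bar u)+\Delta h-\Delta^{2/3}(\bar u-u),\qquad \bar u(x,0)=u_s+A\mathbf 1_{x\le L}, \tag{19}
$$

where $h$ is the field generated by $u$. The last term makes the front of $\bar u$ retreat quickly unless $u$ is close to $\bar u$ there. If the two are close, then $u$ produces the inhibitor that slows this front.

*The motion of the upper solution.* The difference $d=\bar u-u$ solves a homogeneous linear equation with nonnegative data. Hence $u\le\bar u\le2$. For $\tau\le N$, the forcing in (19) is bounded by

$$
\omega=C(\Delta N+\Delta^{2/3})=o(\Delta^{1/2}).
$$

Since $F'\le1$,

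$$
\|\bar u(t)-U_A(\cdot-L,t)\|\le C\omega e^t=o(1)\qquad(t\le t_0). \tag{20}
$$

By (4), Lemma 4 applies from time $t_0$ with $\eta=o(1)$. It gives a position $X$ with

$$
u\le\bar u=\phi(\cdot-X)+o(1), \tag{21}
$$

and $X=L+s+o(1)$ on $[t_0,t_1]$. After $t_1$ we have $\psi^2=o(\Delta)$. So for $\tau_1\le\tau\le N$,

$$
\dot X=\int\rho(x-X)h\,dx-\Delta^{-1/3}D+o(1),\qquad D:=\int\rho(x-X)\,d\,dx\ge0 . \tag{22}
$$

By (16), $\dot X\le2$. Moreover, $D=O(\Delta^{1/3})$ on the set

$$
\Sigma=\{\tau\in[\tau_1,N]:\dot X(\tau)\ge-1\}.
$$

Fix $R>0$, and let $\Sigma_R(\tau)$ consist of those $\sigma\in\Sigma$ with $\sigma\le\tau$ and $|X(\tau)-X(\sigma)|\le R$. For such $\sigma$ we have $\rho(x-X(\tau))\le e^{\sqrt2R}\rho(x-X(\sigma))$. Therefore (2) and (21) give

$$
\begin{aligned}
\int\rho(x-X(\tau))\,w(x,\sigma)\,dx&\ge2a\,k\big(X(\tau)-X(\sigma)\big)-e^{\sqrt2R}D(\sigma)-o(1)\\
&\ge(2a-o(1))\,k\big(X(\tau)-X(\sigma)\big),
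\end{aligned}
$$

where the last step uses $k\ge k(R)>0$. For all other $\sigma$ we use $w\ge-C\Delta N$, which costs $O(\Delta N^2)=o(1)$ in total. Inserting (16) into (22) now yields

$$
\dot X(\tau)\le1+o(1)-2(\kappa-o(1))\int_{\Sigma_R(\tau)}k\big(X(\tau)-X(\sigma)\big)d\sigma . \tag{23}
$$

*The range.* Take $R=\ell(\kappa)+1$, and suppose that $X$ reaches $X(\tau_1)+x_1$ with $0<x_1\le R$. For $0<y\le x_1$, let $\sigma(y)$ be the first time after $\tau_1$ at which $X=X(\tau_1)+y$. Put $V(y)=\dot X(\sigma(y))$ and $V(0)=0$.

Then $V\ge0$, so all these times belong to $\Sigma$. The function $X$ is injective on them, and its critical values form a null set. We keep only these times in (23) and change variables by the area formula. This gives

$$
V(x)\le1+o(1)-2(\kappa-o(1))\int_0^x\frac{k(x-y)}{V(y)}dy\qquad(0\le x\le x_1).
$$

Fix $\alpha<1$ so close to $1$ that $\ell(\alpha^3\kappa)<R$. For small $\Delta$, Lemma 3 applies to $\alpha V$, with constant $(1+\alpha)/2$ and parameter $\alpha^3\kappa$. Hence $x_1<\ell(\alpha^3\kappa)$. Letting $\alpha\uparrow1$, we obtain

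$$
X\le L+s+\ell(\kappa)+o(1)\qquad\big(t_0\le t\le N/(a\Delta)\big). \tag{24}
$$

Put $K=\ell(\kappa)+1$. We apply the same argument to the reflected stimulus and use (5) and (20) for $t\le t_0$. This gives

$$
u(x,\tau)\le\phi(|x|-L-K)+o(1)\qquad(|x|\ge L,\ 0<\tau\le N). \tag{25}
$$

*The collapse.* Let $I$ be an interval of unit length and $\Sigma_I=\Sigma\cap\{X\in I\}$. For $\tau\in\Sigma_I$, inequality (23) with $R=1$ gives

$$
-1\le2-\kappa k(1)\,\big|\Sigma_I\cap[\tau_1,\tau]\big| .
$$

Thus $|\Sigma_I|\le3/(\kappa k(1))$.

Choose $R_0$ with $\phi(R_0)+\sqrt3<\frac18$. As long as $X>-L-K-2R_0$, the front visits $O(L+1)$ unit intervals, so it spends a time $O(L+1)$ in $\Sigma$. We have $\dot X\le2$ on $\Sigma$ and $\dot X<-1$ elsewhere. Consequently this can last only until $\tau=C_3(L+1)$, where $C_3$ does not depend on $N$.

We now fix $N=(C_3+1)(L+1)$, which is allowed because $L=o(\Delta^{-1/2})$. Then $X=-L-K-2R_0$ at some time $t_2\le N/(a\Delta)$. We use (21) for $x\ge-L-K-R_0$, (25) for the remaining $x$, and (16) from below. Together they give

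$$
\|w(t_2)\|\le\tfrac14 .
$$

*No re-excitation.* Put $z=v-v_s$ and

$$
f(w)=F(u_s+w)-F(u_s)=w\,(1-u_s^2-u_sw-\tfrac13w^2).
$$

The product $wf(w)$ is bounded above. For small $\Delta$ it is at most $-w^2$ when $w\le\frac12$. The energy $\mathcal E=\int(w^2+z^2/\epsilon)\,dx$ satisfies

$$
\tfrac12\frac{d\mathcal E}{dt}=\int\big(-w_x^2+wf(w)-\gamma z^2\big)dx. \tag{26}
$$

Before time $t_2$, the set $\{w>\frac12\}$ has length $O(L+1)$ by (25). Since $\mathcal E(0)\le2LA^2$, we get $\mathcal E(t_2)\le C(L+1)^2/\Delta$. Hence $\epsilon\,\mathcal E(t_2)=o(1)$.

After $t_2$, and as long as $\|w\|\le\frac12$, the energy decreases. So $\|z\|_{L^2}=o(1)$ uniformly in time. Also $w_t=w_{xx}-qw-z$ with $q\ge1$. The $L^2$–$L^\infty$ bound for the heat kernel gives

$$
\|w(t)\|\le\tfrac14+C\sup\|z\|_{L^2}\int_0^\infty t'^{-1/4}e^{-t'}dt'=\tfrac14+o(1).
$$

Thus $\|w\|<\frac12$, and in particular $u<0$, for all $t\ge t_2$. By (26), $\int_{t_2}^\infty\!\int w^2\,dx\,dt<\infty$. Parabolic smoothing makes $w$ uniformly continuous for $t\ge t_2+1$, so $\|w(t)\|\to0$. This proves (b).

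The upper bound in (a) follows from (5) and (20) for $t\le t_0$, from (21) and (24) for $t_0\le t\le t_2$, and from $u<0$ afterwards.

If $s+\ell(\kappa)<0$, then $A<2\sqrt3$. We may then use (6) and the monotonicity of $U_A$ in place of (5). All three bounds become strictly negative for $|x|\ge L$, which proves (c) and completes the proof of Theorem 1. ∎

## 6. Efficient control of the tissue at risk

We adopt the pharmacodynamic scheme of Dahlem et al. (2008a). Two drugs are present at steady concentrations $\zeta_i$, with fractional responses $\xi_i=\zeta_i/(EC_{50}^i+\zeta_i)$. We include the saturation limit $\xi_i=1$. The first drug speeds up the inhibitor and the second raises the threshold:

$$
\epsilon=\epsilon_0(1+E_1\xi_1),\qquad \Delta=\Delta_0(1-E_2\xi_2),\qquad E_1>0,\quad 0<E_2<1 .
$$

To leading order, the second response is also linear in $\beta$. With therapeutic indices $TI_i=TC^i_{50}/EC^i_{50}>1$, the toxicities are

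$$
T_i=\frac{T_i^{\max}\zeta_i}{TC_{50}^i+\zeta_i}=\frac{T_i^{\max}\,\xi_i}{TI_i-(TI_i-1)\xi_i}.
$$

We minimize $J=J_1(\xi_1)+J_2(\xi_2)$ for either of two costs. With $J_i=T_i$, the cost is the total toxicity. With $J_i=T_i^2$, it is the squared distance from the untreated state in the metric of Dahlem et al., which is Euclidean in $(T_1,T_2)$. In both cases each $J_i$ is increasing and strictly convex.

A therapy $\xi\in[0,1]^2$ is *admissible* if $\mathrm{TAR}_{\max}\le\vartheta$ in the full system (1). The tolerance satisfies $\vartheta\ge0$ and $\vartheta>s(A)$. The choice $\vartheta=0$ corresponds to reaching $\partial S$.

Let $\epsilon_0=\kappa_0\Delta_0^2$ with $\kappa_0>0$ fixed. Define $\kappa_*$ by $\ell(\kappa_*)=\vartheta-s(A)$, and put $Q=\kappa_*/\kappa_0$. We assume that treatment is needed, $Q>1$, and that it is possible, $1+E_1>Q(1-E_2)^2$. Used alone, the drugs would require the responses

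$$
\bar\xi_1=\frac{Q-1}{E_1},\qquad \bar\xi_2=\frac{1-Q^{-1/2}}{E_2}.
$$

**Theorem 5.** *The cost $J$ has a unique minimizer $\xi^*$ on*

$$
\Omega=\{\xi\in[0,1]^2:\ 1+E_1\xi_1\ge Q(1-E_2\xi_2)^2\}.
$$

*Let $\Delta_0\to0$ with $2\ln(1/\Delta_0)\le L=o(\Delta_0^{-1/2})$. Then the infimum of $J$ over admissible therapies tends to $J(\xi^*)$, and admissible therapies whose cost tends to this value converge to $\xi^*$. Moreover:*

- *The first drug alone is optimal if and only if $\bar\xi_1\le1$ and $E_1J_2'(0)\ge2QE_2J_1'(\bar\xi_1)$.*
- *The second drug alone is optimal if and only if $\bar\xi_2\le1$ and $E_1J_2'(\bar\xi_2)\le2\sqrt Q\,E_2J_1'(0)$.*
- *Otherwise both drugs are used. Unless one is saturated, $\xi^*$ is determined by*

$$
1+E_1\xi_1=Q(1-E_2\xi_2)^2,\qquad E_1J_2'(\xi_2)=2QE_2(1-E_2\xi_2)\,J_1'(\xi_1). \tag{27}
$$

*Proof.* The set $\Omega$ is compact and convex with nonempty interior, and $J$ is strictly convex. So $\xi^*$ exists and is unique.

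The treated tissue has $\kappa(\xi)=\kappa_0(1+E_1\xi_1)/(1-E_2\xi_2)^2$, and $\Omega=\{\kappa(\xi)\ge\kappa_*\}$. By Theorem 1(a) and the strict monotonicity of $\ell$, every limit point of admissible therapies lies in $\Omega$. Conversely, each $\xi$ with $\kappa(\xi)>\kappa_*$ is admissible for small $\Delta_0$. This follows from (a) if $\vartheta>0$ and from (c) if $\vartheta=0$. Such points are dense in $\Omega$, so both convergence statements follow by compactness.

Since $J$ is increasing and $0\notin\Omega$, the minimizer lies on the curve given by the first equation of (27). Along this curve $J$ is a strictly convex function of $\xi_2$, with derivative

$$
J_2'(\xi_2)-\frac{2QE_2}{E_1}(1-E_2\xi_2)\,J_1'(\xi_1).
$$

Its signs at $\xi_2=0$ and $\xi_2=\bar\xi_2$ give the two criteria, and its zero gives (27). ∎

For the metric cost we have $J_i'(0)=0$, so neither criterion can hold. The shortest path to the target therefore always uses both drugs. For total toxicity, a single drug can be optimal.

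## 7. Discussion

In weakly excitable tissue, a front produces inhibitor within its own width. The slower it moves, the more inhibitor it meets. For a steady front this feedback gives $c=1-2\kappa/c$, which has a fold at $\kappa=1/8$. Folds of this kind are familiar (Hagberg and Meron, 1994), as is an inverse square root law near a saddle-node. Theorem 1 adds that this mechanism fixes the exact range of the worst stimulus, whatever its shape, and that no later activity exceeds this range.

The two therapeutic routes enter only through $\epsilon/\Delta^2$, but they differ in timing. A change of $\epsilon$ leaves the rest state unchanged, so Theorem 1 applies even if it is made at the moment of the stimulus. A change of $\beta$ acts only after $v$ has relaxed to its new rest value. If $\beta$ is raised by $O(\Delta)$ at or after the stimulus, then $w$ in (15) is merely replaced by $w+O(\Delta)$. The lower bound of Section 4 then holds with the untreated $\Delta$. In this model, therefore, a threshold drug of this strength must be given in advance to reduce the worst-case TAR at leading order.

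The results are asymptotic and give no convergence rate. In particular, they make no quantitative prediction at the values $\Delta\approx0.5$ simulated by Dahlem et al. (2008a). They assume one space dimension, a non-diffusing inhibitor, $A\le2\sqrt3$ and $L=o(\Delta^{-1/2})$. Finally, unbounded TAR for $\kappa\le1/8$ does not imply that a sustained pulse exists, so the parabola $\epsilon=\Delta^2/8$ should not be identified with the propagation boundary $\partial P$.
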